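\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\vl}{\operatorname{vl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Cutoff for the repeated asymmetric shelf shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $(m,p)$-shelf shuffler sends each of $n$ cards to one of $m$ shelves at random, putting it over the pile with probability $p$ and under it otherwise. Tripathi proved that a single pass has a cutoff in the number of shelves, and asked how many passes through a fixed machine are needed to mix the deck. We answer this question for every $m\geq1$ and $p\in(0,1)$. There is a cutoff in total variation, relative entropy and $\chi^2$ distance after
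\[
\max\{T_2,T_3,T_\infty\}\log n
\]
passes. The three constants are explicit, and each is the largest for some $(m,p)$. The window is $O(1)$ when $m\geq2$, and at most $O(\log\log n)$ when $m=1$. For a single pass we obtain the total variation profile uniformly in $p$, with error $O(n^{-1/2})$. This contains the profiles of Tripathi and of Chen and Ottolini, and describes the transition between them.
\end{abstract}

\maketitle

\section{Introduction}
The basic question about a method of shuffling is how often it has to be repeated. Bayer and Diaconis~\cite{BD} showed that the riffle shuffle mixes $n$ cards abruptly after $\frac32\log_2n$ steps, using an exact formula for the law of the deck. For biased cuts their method does not apply. Lalley~\cite{Lal} found the obstructions to mixing in that case, and Sellke~\cite{Sel} proved cutoff; see~\cite{SSW} for general cut sizes. Here we treat the same problem for the following model of a casino machine, taken from~\cite{CKT}.

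\begin{definition}[Asymmetric shelf shuffle]
Fix $m\geq1$ and $p\in(0,1)$, and put $q=1-p$. In one pass of the $(m,p)$-shelf shuffle, cards are taken one by one from the bottom of the deck. Each goes to one of $m$ shelves, chosen uniformly, and is put over the pile there with probability $p$ or under it with probability $q$. All choices are independent. At the end the piles are stacked in the order of the shelves.
\end{definition}

Write $\nu_{n,m}^{(p)}$ for the law of one pass and $\nu_n$ for the uniform law on $S_n$. Diaconis, Fulman and Holmes~\cite{DFH} computed $\nu_{n,m}^{(1/2)}$, and Chen and Ottolini~\cite{CO} showed that it has a cutoff at $m\asymp n^{5/4}$. Tripathi~\cite{Tri} computed the law for all $p$ and proved, for fixed $p\neq1/2$, that
\begin{equation}\label{eq:Tri}
\TV\bigl(\nu^{(p)}_{n,\lfloor cn^{3/2}\rfloor},\nu_n\bigr)=1-2\Phi\Bigl(-\frac{|2p-1|}{4\sqrt3\,c}\Bigr)+O_{c,p}(n^{-1/2}),
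\end{equation}
where $\Phi$ is the standard normal distribution function. Further statistics of one pass are studied in~\cite{Tri2}.

These cutoffs require many more shelves than cards. When $p=1/2$, they also describe a fixed machine, because $k$ passes with $m$ shelves are equivalent to one pass with $(2m)^k/2$ shelves~\cite{DFH}. Tripathi showed that no such rule holds for $p\neq1/2$, and left the mixing time open, already for one shelf~\cite[Question 1.8]{Tri}. We are not aware of later progress on this question.

We determine the mixing time and prove cutoff for all $m$ and $p$. We also extend~\eqref{eq:Tri} to a formula that holds uniformly in $p$.

\subsection{Setup and main results}
Let $\mu_{n,k}=(\nu_{n,m}^{(p)})^{*k}$ be the law after $k$ passes, and let $\chi^2(\mu)=\norm{\mu/\nu_n-1}^2_{L^2(\nu_n)}$. Set
\[
\phi(t)=m^{1-t}(p^t+q^t),\qquad p_*=\frac{\max\{p,q\}}m,\qquad s_2=\frac{p-q}{m},\qquad s_3=\phi(3).
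\]
For $r\in\{2,3\}$ define $\theta_r$ by $\phi(\theta_r)=s_r^2$, and put
\[
T_r=\frac{2r-1+\theta_r}{4\log(1/|s_r|)},\qquad T_\infty=\frac1{\log(1/p_*)},\qquad T=\max\{T_2,T_3,T_\infty\}.
\]
When $p=1/2$ we set $T_2=0$. Finally, let $(w_n,\ell_n)=(1,1)$ if $T>T_\infty$, and $(w_n,\ell_n)=(\log\log n,\log^2n)$ if $T=T_\infty$.

\begin{theorem}\label{thm:main}
Fix $m\geq1$ and $p\in(0,1)$. Then
\begin{equation}\label{eq:lower}
\lim_{b\to\infty}\liminf_{n\to\infty}\TV\bigl(\mu_{n,\lfloor T\log n-bw_n\rfloor},\nu_n\bigr)=1.
\end{equation}
Moreover, there is $C=C(m,p)$ such that for all $n\geq C$ and $k\geq T\log n+Cw_n$,
\begin{equation}\label{eq:upper}
4\TV(\mu_{n,k},\nu_n)^2\leq\chi^2(\mu_{n,k})\leq C\ell_n\,p_*^{2(k-T\log n)}.
\end{equation}
Thus there is a cutoff at $T\log n$ with window $O(w_n)$. If $m\geq2$, then $T>T_\infty$.
\end{theorem}

Relative entropy lies between $-\log(1-\TV^2)$ and $\chi^2$. Hence it drops from $\infty$ to $0$ in the same window, as does $\chi^2$. Our second result concerns a single pass.

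\begin{theorem}\label{thm:single}
Let
\[
v=\frac{(2p-1)^2n^3}{12m^2}+\frac{n^5}{360m^4}.
\]
For every $A>0$, uniformly over all $m\geq1$ and $p\in(0,1)$ with $v\leq A$,
\[
\TV\bigl(\nu_{n,m}^{(p)},\nu_n\bigr)=1-2\Phi\bigl(-\tfrac12\sqrt v\bigr)+O_A(n^{-1/2}).
\]
\end{theorem}

Taking $p\neq1/2$ fixed and $m=\lfloor cn^{3/2}\rfloor$ gives~\eqref{eq:Tri}.

\subsection{Three obstructions to mixing}
Call cards \emph{tied} if they receive the same shelf and the same side in every pass. Tied cards end up next to each other, in increasing or in decreasing order. The constants $T_2$, $T_3$ and $T_\infty$ are the thresholds for detecting tied pairs, tied triples and one long tie.

If $|s_2|\leq p_*^2$, then $T_2\leq T_\infty$. Indeed, if $|s_2|=p_*^\sigma$ with $\sigma\geq2$, the bound $\phi(t)\leq p_*^{t-1}$ for $t\ge1$ gives $3+\theta_2\leq4+2\sigma\leq4\sigma$. This applies whenever $m=1$, so the answer to~\cite[Question 1.8]{Tri} is
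\[
\max\Bigl\{\frac{5+\theta}{-4\log(p^3+q^3)},\ \frac{1}{-\log\max\{p,q\}}\Bigr\}\log n,\qquad\text{where }p^\theta+q^\theta=(p^3+q^3)^2.
\]
Numerically, the second term takes over at $\max\{p,q\}\approx0.622$. For $m\geq2$ we have $T=T_3$ near $p=1/2$. Near $p=0$ and $p=1$ we have $T=T_2$, since there $T_2\to3/(2\log m)$ and $T_3\to5/(4\log m)$.

The constants $T_2$ and $T_\infty$ are analogues of those of Lalley and Sellke, who have $\phi(2)$ in place of $|s_2|$. We use their coding of the deck by points of an interval, and our lower bound is a weighted form of Lalley's ``cold spot'' test. From~\cite{Sel} we also take the idea of bounding a second moment by iterating a one-step estimate from both ends of the deck.

The new difficulty is that increasing and decreasing pairs cancel. The upper bounds in~\cite{Sel,SSW} require that two independent decks have no tie in a common position. For us the number of such positions can be a power of $n$ at the mixing time; for $p=1/2$ it is of order $\sqrt n$. We therefore expand the likelihood ratio itself, and sum over the signs before taking absolute values.

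\subsection{Near the symmetric shelf shuffle}
At $p=1/2$ we have $\theta_3=5$ and $T=5/(4\log 2m)$, in agreement with~\cite{CO}. The constant $T$ is continuous at $p=1/2$, although the number of shelves needed for one pass jumps from $n^{5/4}$ to $n^{3/2}$. Theorem~\ref{thm:single} resolves this jump. If $2p-1=\beta n^{-1/4}$ and $m=\lfloor cn^{5/4}\rfloor$, then
\[
\TV\bigl(\nu_{n,m}^{(p)},\nu_n\bigr)\longrightarrow1-2\Phi\Bigl(-\frac12\sqrt{\frac{\beta^2}{12c^2}+\frac1{360c^4}}\Bigr).
\]
The case $\beta=0$ is the profile of~\cite{CO}.

\section{Proofs}
We describe the law $\mu_{n,k}$ in Section~\ref{sec:law}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from three propositions, which are proved in Section~\ref{sec:rest}. Section~\ref{sec:single} treats a single pass and is independent of the others. Until then, $c,C$ and the constants in $\lesssim$ and $\asymp$ are positive and depend only on $m$ and $p$.

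\subsection{The law after $k$ passes}\label{sec:law}
Give a letter $b\in\{1,\dots,2m\}$ weight $p_b=p/m$ and sign $\eps_b=1$ if $b$ is odd, and weight $p_b=q/m$ and sign $\eps_b=-1$ if $b$ is even. Then $\phi(t)=\sum_bp_b^t$ and $s_r=\sum_b\eps_b^{r-1}p_b^r$. For a word $u$ of length $|u|$, put $a_u=n\prod_ip_{u_i}$ and $\eps_u=\prod_i\eps_{u_i}$. We write $w\succeq u$ if $u$ is a prefix of $w$.

Define intervals $I_u=[u^-,u^+]$ of length $a_u$ as follows. Start from $I_\emptyset=[0,n]$. Cut $I_u$ into $I_{u1},\dots,I_{u(2m)}$, placed from left to right if $\eps_u=1$ and from right to left otherwise. Words of length $k$, and their intervals, are called \emph{cells}; $w$ always denotes a cell. The longest cell has length $a_*=np_*^k$. For $|u|\leq k$ and $r\in\{2,3\}$, with $0^0=1$,
\begin{equation}\label{eq:mass}
M_u^{(r)}:=\sum_{w\succeq u}\eps_w^{r-1}a_w^r=\eps_u^{r-1}a_u^r\,s_r^{k-|u|}.
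\end{equation}

Let $X_1<\dots<X_n$ be the order statistics of $n$ independent uniform points of $[0,n]$. The \emph{cluster} of $w$ is $\{i:X_i\in I_w\}$. Take an independent uniform vector in $[0,1]^n$ and sort its coordinates within each cluster, increasingly if $\eps_w=1$ and decreasingly otherwise. Call the result $Y$.

\begin{lemma}\label{lem:coding}
The density of $Y$ on $[0,1]^n$ is $L(y)=n!\,\mu_{n,k}(\pi_y)$, where $\pi_y$ is the permutation with the same relative order as $y$.
\end{lemma}
\begin{proof}
As in~\cite{DFH}, give a card sent to shelf $j$ the letter $2j-1$ if it goes on top, and $2j$ otherwise. One pass sorts the cards by letter. It preserves the order of cards with a common odd letter and reverses the order of cards with a common even letter.

Record the $k$ letters of each card, last pass first. These words are independent, and equal $w$ with probability $a_w/n$. By induction on $k$, cards with different words end up in the order of their cells, and cards with the same word $w$ are in increasing or decreasing order according to $\eps_w$. Now replace the card values $1,\dots,n$ by the order statistics of $n$ independent uniform variables on $[0,1]$. The shuffled deck then has the law of $Y$, and its relative order is independent of its order statistics.
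\end{proof}

So the distances in Theorem~\ref{thm:main} can be computed between $Y$ and a uniform vector.

Suppose that $a_*\leq1$. For $1\leq t\leq n$, let $\U_t$ consist of the words $u$ with $a_u\leq t$ that have no proper prefix with this property. These words satisfy $|u|\leq k$ and $a_u\asymp t$, and their intervals partition $[0,n]$.

\begin{lemma}\label{lem:line}
Fix $\theta>0$. If $1\leq t'\leq t\leq n$ and $v\in\U_t$, then, with constants depending also on $\theta$,
\[
\sum_{u\in\U_{t'},\,u\succeq v}\phi(\theta)^{|v|-|u|}\asymp(t/t')^\theta.
\]
\end{lemma}
\begin{proof}
Append to $v$ independent letters with law $p_b^\theta/\phi(\theta)$ until the word lies in $\U_{t'}$. It stops at $u$ with probability $(a_u/a_v)^\theta\phi(\theta)^{|v|-|u|}$, and these probabilities sum to one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The cancellation between pairs will be measured by a number $\lambda$ satisfying
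\begin{equation}\label{eq:lambda}
\max\{|s_2|,s_3\}\leq\lambda\leq\phi(2),\qquad\min\{|s_2|,s_3\}<\lambda.
\end{equation}
Given $\lambda$, define $t_1,t_2,\sigma,\sigma_3,\zeta$ and $\alpha$ by
\[
\phi(t_1)=\lambda=p_*^{\sigma},\qquad\phi(t_2)=\lambda^2,\qquad s_3=p_*^{\sigma_3},\qquad\zeta=t_1-2,\qquad\alpha=T/T_\infty.
\]
Since $\phi(2)\leq p_*$ and $\phi(2)^2\leq\phi(3)$, we have $\sigma_3\geq\sigma\geq1$, $\zeta\geq0$ and $t_2\geq3$.

\begin{proposition}\label{prop:exponents}
There is $\lambda=\lambda(m,p)$ satisfying~\eqref{eq:lambda} such that
\begin{align}
3+t_2&\leq4\sigma\alpha,\label{eq:A}\\
2t_1+t_2-1&\leq8\sigma\alpha-4\sigma,\label{eq:B}
\end{align}
and~\eqref{eq:B} is strict if $\alpha>1$. Moreover, $\alpha>1$ whenever $m\geq2$.
\end{proposition}

Fix this $\lambda$. A \emph{scale} is a power of two in $[1,n]$. Put
\[
\kappa_2(D)=D^{(3+t_2)/2}(a_*/D)^{2\sigma},\qquad\kappa_3(D)=D^{(5+\theta_3)/2}(a_*/D)^{2\sigma_3},\qquad\kappa=\kappa_2+\kappa_3,
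\]
and, summing over scales,
\[
\Sigma_1=\sum_D\kappa(D),\qquad\Sigma_2=\sum_{D>D'}\kappa_2(D)\kappa(D')(D/D')^\zeta.
\]
The main estimate of the paper is the following.

\begin{proposition}\label{prop:chi}
There is $c>0$ such that $\chi^2(\mu_{n,k})\lesssim\Sigma_1+\Sigma_2$ whenever $\Sigma_1+\Sigma_2\leq c$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If $T>T_\infty$, then~\eqref{eq:lower} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $k$ as a real parameter in $\kappa_r$, and first take $k=T\log n$, so that $a_*=n^{1-\alpha}$. For $r\in\{2,3\}$, the inequalities~\eqref{eq:A}, $T\geq T_3$ and~\eqref{eq:B} give
\[
\kappa_r(n)\leq1,\qquad\kappa_r(1)\leq n^{-\gamma},\qquad\kappa_2(n)\kappa_r(1)n^\zeta\leq n^{-\gamma}
\]
for some $\gamma\geq0$, which can be taken positive if $\alpha>1$. Hence, for $1\leq D'\leq D\leq n$,
\[
\kappa_r(D)\leq(D/n)^\gamma,\qquad\kappa_2(D)\kappa_r(D')(D/D')^\zeta\leq(D'/n)^\gamma.
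\]
Indeed, the logarithms of both sides are affine in $(\log D,\log D')$, and the inequalities hold at $(D,D')=(1,1),(n,1),(n,n)$. Summing gives $\Sigma_1+\Sigma_2\lesssim\ell_n$. Increasing $k$ by $b\geq0$ multiplies each $\kappa_r$ by at most $p_*^{2b}$. So~\eqref{eq:upper} follows from Proposition~\ref{prop:chi}.

By Proposition~\ref{prop:lower}, it remains to prove~\eqref{eq:lower} when $T=T_\infty$. If $b\geq2T_\infty$, then $a_*\geq\log^2n$. With probability tending to one, the longest cell then produces a monotone run of $N=\lceil\log n\rceil$ consecutive cards. Under $\nu_n$ such a run exists with probability at most $2n/N!\to0$.
\end{proof}

\subsection{Remaining proofs}\label{sec:rest}
We begin with Proposition~\ref{prop:chi}. Since $\Sigma_1\geq a_*^{2\sigma}$, we may assume in its proof that $a_*$ is smaller than any fixed constant.

\subsubsection{An expansion of the likelihood ratio}
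Let $g_d(x)=e^{-x}x^d/d!$ for $x\geq0$, and $g_d(x)=0$ for $x<0$. A \emph{block} $B$ is an interval of $\{1,\dots,n\}$ with $|B|\geq2$, together with a sign if $|B|\geq3$. If $B=\{i,i+1\}$, put
\[
F_B(y)=\mathbf 1\{y_i<y_{i+1}\}-\tfrac12,\qquad m_B(w)=\eps_w\,e^{-a_w}a_w^2.
\]
If $|B|=r\geq3$ and $B$ has sign $\eps$, put
\[
F_B(y)=\mathbf 1\{\eps y\text{ is increasing on }B\}-\tfrac1{r!},\qquad m_B(w)=\mathbf 1\{\eps_w=\eps\}\,e^{-a_w}a_w^r.
\]
A \emph{pattern} $\omega$ is a nonempty set of disjoint blocks. Let $F_\omega=\prod_{B\in\omega}F_B$, and let $|\omega|$ be the number of positions covered by $\omega$.

\begin{lemma}\label{lem:expansion}
Let $\omega$ have blocks $B_1,\dots,B_N$ from left to right, with $n_0,\dots,n_N$ uncovered positions before, between and after them. With the conventions $w_0^+=0$ and $w_{N+1}^-=n$, set
\begin{equation}\label{eq:coefficient}
c_\omega=\frac1{g_n(n)}\sum_{w_1,\dots,w_N}\ \prod_{i=1}^Nm_{B_i}(w_i)\prod_{i=0}^Ng_{n_i}(w_{i+1}^--w_i^+).
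\end{equation}
Then $L=1+\sum_\omega c_\omega F_\omega$ and $\chi^2(\mu_{n,k})\leq\sum_\omega8^{|\omega|}c_\omega^2$.
\end{lemma}
\begin{proof}
Given $X$, the density of $Y$ is a product over the clusters. A cluster of size two contributes $1+2\eps_wF_B$, and a cluster of size $r\geq3$ contributes $1+r!F_B$, where $B$ has sign $\eps_w$. Expand the product and average over $X$, viewed as a Poisson process of rate one conditioned to have $n$ points. This gives~\eqref{eq:coefficient}. Terms in which the cells are not strictly increasing vanish, since $g_d=0$ on $(-\infty,0)$.

Write $\omega\sim\omega'$ if $\int F_\omega F_{\omega'}\neq0$. Each $F_B$ has mean zero, so in this case every block of $\omega'$ contains a position covered by $\omega$. A position lies in at most $2r$ blocks of size $r$. Therefore
\[
\sum_{\omega':\,\omega'\sim\omega}2^{-|\omega'|}\leq\Bigl(1+\sum_{r\geq2}2r2^{-r}\Bigr)^{|\omega|}=4^{|\omega|}.
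\]
Since $|F_\omega|\leq1$, the AM--GM inequality and symmetry give
\[
\int(L-1)^2\leq\sum_{\omega\sim\omega'}|c_\omega c_{\omega'}|\leq\sum_{\omega\sim\omega'}c_\omega^2\,2^{|\omega|-|\omega'|}\leq\sum_\omega8^{|\omega|}c_\omega^2.\qedhere
\]
\end{proof}

\subsubsection{Cancellation between pairs}
For $x$ in the cell $w$, put $a(x)=a_w$ and $\psi(x)=\eps_wa_w$. For a scale $D$, put
\[
\eta_D(x)=\sqrt D\,\lambda^{k-|u|}\qquad\text{for }x\in I_u,\ u\in\U_{\sqrt D}.
\]
These functions are zero outside $[0,n]$. Against a function that varies on the length scale $\sqrt D$, we can replace $\psi$ by $\eta_D$.

\begin{lemma}\label{lem:cancel}
Let $H$ be Lipschitz on $[0,n]$, with $|H|\lesssim\bar H$ and $|H'|\lesssim D^{-1/2}\bar H$. Suppose that $\bar H(x)\asymp\bar H(x')$ whenever $|x-x'|\leq\sqrt D$. Then $|\int\psi H|\lesssim\int\eta_D\bar H$.
\end{lemma}
\begin{proof}
Fix $u\in\U_{\sqrt D}$. Put $K=k-|u|$ and $\Psi(x)=\int_{u^-}^x\psi$. Let $x$ lie in a cell $w\succeq u$, and let $u(i)$ be the prefix of $w$ of length $|u|+i$. The interval $[u^-,x]$ consists of part of $I_w$ and, for each $i<K$, some of the intervals $I_{u(i)b}$. By~\eqref{eq:mass},
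\[
|\Psi(x)|\leq a_w^2+\sum_{i<K}a_{u(i)}^2|s_2|^{K-1-i}.
\]
The average of $a_{u(i)}^2$ over $x\in I_u$ is $a_u^2s_3^i$. Thus~\eqref{eq:lambda} gives
\[
\int_{I_u}|\Psi|\leq a_u^3\Bigl(s_3^K+\sum_{i<K}s_3^i|s_2|^{K-1-i}\Bigr)\lesssim a_u^3\lambda^K.
\]
Also $|\Psi(u^+)|\leq a_u^2\lambda^K$. Integrating by parts, we get $|\int_{I_u}\psi H|\lesssim a_u^2\lambda^K\sup_{I_u}\bar H\lesssim\int_{I_u}\eta_D\bar H$. Now sum over $u$.
\end{proof}

We dominate $g_d$ by the Cauchy kernel
\[
G_d(x)=\frac{\sqrt{d+1}}{d+1+(x-d)^2},\qquad x\in\mathbb R.
\]
For $d\geq1$, Stirling's formula and the bound $t-\log(1+t)\gtrsim\min\{t^2,|t|\}$ give $g_d(x)\lesssim d^{-1/2}e^{-c|x-d|/\sqrt d}$. Also $g_d'(x)=g_{d-1}(x)(d-x)/d$. Hence, for all $d\geq0$,
\begin{equation}\label{eq:kernel}
g_d\lesssim G_d,\qquad|g_d'(x)|\lesssim(d+1)^{-1/2}G_d(x)\quad(x\neq0).
\end{equation}
The function $g_d$ is continuous at $0$ if $d\geq1$. The value $G_d(x)$ changes by a bounded factor if $x$ changes by $O(\sqrt{d+1})$ or $d$ changes by $O(1)$. Finally, $G_d*G_{d'}\lesssim G_{d+d'}$, because centres and widths of Cauchy densities add under convolution.

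Group together consecutive blocks of a pattern that are separated by at most two positions, and call the resulting groups \emph{defects}. The \emph{order} of a defect is the sum of $|B|-1$ over its blocks, and its \emph{shape} is the defect up to translation. A defect of order one is a single block of size two. There are at most $12^o$ shapes of order $o$. Each covers at most $2o$ positions and spans at most $4o$. The \emph{scale of} an integer $d\geq0$ is the scale $D$ with $D\leq d+1<2D$.

\begin{lemma}\label{lem:pointwise}
Let $\omega$ have $j$ defects, of orders $o_1,\dots,o_j$. Let $d_0,\dots,d_j$ be the gaps before, between and after them, with scales $D_0,\dots,D_j$. Then, with $x_0=0$ and $x_{j+1}=n$,
\begin{equation}\label{eq:pointwise}
|c_\omega|\leq\sqrt n\int\prod_{i=1}^jV_i(x_i)\prod_{i=0}^jG_{d_i}(x_{i+1}-x_i)\,dx_1\cdots dx_j,
\end{equation}
where $V_i=C(\eta_{\min\{D_{i-1},D_i\}}+a^2)$ if $o_i=1$, and $V_i=C^{o_i}a_*^{o_i-2}a^2$ if $o_i\geq2$.
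\end{lemma}
\begin{proof}
For $0<i<j$ we have $d_i\geq3$. Write $d_i=d_i'+d_i''+1$ with $d_i',d_i''\geq1$ differing by at most one. Since $g_d$ is a Gamma density, $g_{d_i}=g_{d_i'}*g_{d_i''}$. Insert these convolutions in~\eqref{eq:coefficient}, with intermediate points $y_1,\dots,y_{j-1}\in\mathbb R$. Put $y_0=0$, $y_j=n$, $d_0''=d_0$ and $d_j'=d_j$. For fixed $y$, the sum over cells factors over the defects. Fix $i$ and set
\begin{gather*}
f(x)=g_{d_{i-1}''}(x-y_{i-1}),\qquad\tilde f(x)=g_{d_i'}(y_i-x),\\
\bar H(x)=G_{d_{i-1}''}(x-y_{i-1})\,G_{d_i'}(y_i-x).
\end{gather*}
Both $f$ and $\tilde f$ are Lipschitz on $[0,n]$, since the index $0$ can occur only together with $y_0$ or $y_j$. We claim that the $i$th factor is at most $\int V_i\bar H$ in absolute value.

If $o_i=1$, the factor is $\sum_w\eps_wa_w^2e^{-a_w}f(w^-)\tilde f(w^+)$. For $x\in I_w$, \eqref{eq:kernel} gives
\[
e^{-a_w}f(w^-)\tilde f(w^+)=f(x)\tilde f(x)+O(a_w\bar H(x)).
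\]
So the factor is $\int\psi f\tilde f+O(\int a^2\bar H)$. Lemma~\ref{lem:cancel}, with $H=f\tilde f$ and $D=\min\{D_{i-1},D_i\}$, proves the claim.

If $o_i\geq2$, let the blocks have sizes $r_1,\dots,r_N$. Take absolute values, use~\eqref{eq:kernel}, and replace the endpoints of each cell by a point $z_l$ of that cell. The factor is at most
\[
C^N\int G_{d_{i-1}''}(z_1-y_{i-1})\,G_{d_i'}(y_i-z_N)\prod_{l<N}G_0(z_{l+1}-z_l)\prod_{l\leq N}a(z_l)^{r_l-1}\,dz.
\]
The last product is at most $a_*^{o_i-2}\sum_la(z_l)^2$. In the $l$th term, integrate out all variables except $z_l$, using $G_d*G_0\lesssim G_d$. This proves the claim.

To finish, integrate over $y$, using $G_{d_i'}*G_{d_i''}\lesssim G_{d_i}$ and $g_n(n)\gtrsim n^{-1/2}$, and enlarge $C$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:chi}}
For $V\geq0$ and a scale $D$, define
\[
\norm V_D^2=\sup_{y\in\mathbb R,\ \pm}\ \sum_{d\text{ of scale }D}\Bigl(\int V(x)\,G_d(\pm(x-y))\,dx\Bigr)^2.
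\]

\begin{lemma}\label{lem:norm}
For scales $D'\leq D$, we have $\norm{\eta_{D'}}_D^2\lesssim\kappa_2(D)(D/D')^\zeta$ and $\norm{a^2}_D^2\lesssim\kappa_3(D)$.
\end{lemma}
\begin{proof}
For $d$ of scale $D$,
\[
G_d(x)\lesssim D^{-1/2}\sum_{l\in\mathbb Z}(1+l^2)^{-1}\mathbf 1\{|x-d-l\sqrt D|\leq\sqrt D\}.
\]
By Minkowski's inequality, $\norm V_D^2\lesssim\sup_{y,\pm}D^{-1}\sum_d(\int_{J_d}V)^2$, where $J_d$ is the interval with centre $y\pm d$ and radius $\sqrt D$. Each $J_d$ meets $O(1)$ intervals of $\U_{\sqrt D}$, and each of those meets $O(\sqrt D)$ of the $J_d$. The union of the $J_d$ meets $O(1)$ intervals of $\U_D$. So, for $V$ supported in $[0,n]$,
\begin{equation}\label{eq:norm}
\norm V_D^2\lesssim D^{-1/2}\max_{v\in\U_D}\ \sum_{u\in\U_{\sqrt D},\,u\succeq v}\Bigl(\int_{I_u}V\Bigr)^2.
\end{equation}
For $u\in\U_{\sqrt D}$, Lemma~\ref{lem:line} with $\theta=t_1$, and~\eqref{eq:mass}, give
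\[
\int_{I_u}\eta_{D'}\lesssim D\,(D/D')^{\zeta/2}\lambda^{k-|u|},\qquad\int_{I_u}a^2\leq D^{3/2}s_3^{k-|u|}.
\]
Insert these in~\eqref{eq:norm} and apply Lemma~\ref{lem:line} with $\theta=t_2$ and $\theta=\theta_3$:
\[
\norm{\eta_{D'}}_D^2\lesssim(D/D')^\zeta D^{(3+t_2)/2}\max_{v\in\U_D}\lambda^{2(k-|v|)},\qquad\norm{a^2}_D^2\lesssim D^{(5+\theta_3)/2}\max_{v\in\U_D}s_3^{2(k-|v|)}.
\]
Finally, $D\lesssim a_v\leq np_*^{|v|}$ implies $p_*^{k-|v|}\lesssim a_*/D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
We first remove the factor $\sqrt n$ from~\eqref{eq:pointwise}. Let $d_l$ be the first largest gap of $\omega$, and let $o=\sum_io_i$. Then $n\leq(j+1)d_l+4o$, so
\[
\sqrt n\,\sup G_{d_l}=\sqrt{n/(d_l+1)}\leq\sqrt{6o}.
\]
This factor and $8^{|\omega|/2}\leq8^{o}$ can be absorbed into the constants in the $V_i$.

Without $G_{d_l}$, the integral is a product of two \emph{chains}. One starts at $0$ and runs through the defects $1,\dots,l$. The other starts at $n$ and runs through $j,\dots,l+1$. An empty chain has value $1$. The pattern is determined by the shapes and gaps in its two chains, which are not both empty. Therefore Lemma~\ref{lem:expansion} gives
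\[
\chi^2(\mu_{n,k})\leq(1+Z)^2-1,
\]
where $Z$ is any upper bound for the sum of the squares of all nonempty chains in one direction.

Consider a chain with $N$ defects, numbered in the order visited. From now on let $D_i$ be the scale of the gap crossed just before the $i$th defect. The removed gap was the largest, so the last function $V_N$ is the one obtained by setting $D_{N+1}=D_N$.

Fix the shapes and scales; this fixes the functions $V_i$. The $\ell^2$ norm of the chain over the gaps is then at most $\prod_i\norm{V_i}_{D_i}$, whatever its starting point. This follows by induction on $N$, as in Khas'minskii's lemma: Minkowski's inequality moves the norm over the later gaps inside the first integral, where it is bounded by its supremum.

Now use Lemma~\ref{lem:norm} and sum over shapes. The series $\sum_{o\geq2}12^oC^{2o}a_*^{2(o-2)}$ is bounded because $a_*$ is small. Hence we may take
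\[
Z=\sum_{N\geq1}\ \sum_{D_1,\dots,D_N}\ \prod_{i=1}^NC\Bigl(\kappa(D_i)+\mathbf 1\{D_i>D_{i+1}\}\,\kappa_2(D_i)(D_i/D_{i+1})^\zeta\Bigr).
\]
Expand the product, and cut the sequence after each index at which the term $\kappa(D_i)$ is chosen. The last index is always such an index. A resulting segment has scales $D_1>\dots>D_l$, after renumbering, and its weight telescopes to
\[
C^l\kappa_2(D_1)\cdots\kappa_2(D_{l-1})\,\kappa(D_l)\,(D_1/D_l)^\zeta.
\]
The total weight of all segments is at most
\[
S=C\Sigma_1+C^2\Sigma_2\sum_{l\geq2}(C\Sigma_1)^{l-2}.
\]
If $\Sigma_1+\Sigma_2$ is small, then $Z\leq\sum_{i\geq1}S^i\lesssim\Sigma_1+\Sigma_2$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:exponents}}
Let $z=\min\{p,q\}/\max\{p,q\}$, so that $1/p_*=m(1+z)$ and $|s_2|=p_*(1-z)$. Then
\[
\phi(t)=p_*^{\,t-h(t)},\qquad\text{where}\quad h(t)=\frac{\log(m(1+z^t))}{\log(m(1+z))}.
\]
The function $h$ is convex and nonincreasing, with $h(1)=1$. We have $t_1=\sigma+h(t_1)$, $t_2=2\sigma+h(t_2)$, $\sigma_3=3-h(3)$ and $\theta_3=2\sigma_3+h(\theta_3)$. In these terms~\eqref{eq:B} reads
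\begin{equation}\label{eq:B2}
2h(t_1)+h(t_2)-1\leq8\sigma(\alpha-1),
\end{equation}
and the inequality $T\geq T_3$ reads
\begin{equation}\label{eq:T3}
2h(3)+h(\theta_3)-1\leq4\sigma_3(\alpha-1).
\end{equation}

Choose $\lambda=s_3$ if $m=1$ and $z>1/2$, and $\lambda=\max\{|s_2|,p_*^2\}$ otherwise. In the first case $|s_2|=p_*^2(1-z^2)<p_*^2(1-z+z^2)=s_3$. In general $s_3\leq p_*^2\leq\phi(2)$, and $s_3=p_*^2$ only when $s_2=0$. So~\eqref{eq:lambda} holds.

If $\lambda=|s_2|$, then~\eqref{eq:A} is the inequality $T\geq T_2$. Otherwise $\sigma\geq2$, and $3+t_2\leq4+2\sigma\leq4\sigma\alpha$. It remains to prove~\eqref{eq:B2}.

\smallskip\noindent\emph{Case 1: $m=1$ and $z>1/2$.}
Here $t_1=3$, $t_2=\theta_3$ and $\sigma=\sigma_3$. So~\eqref{eq:T3} implies~\eqref{eq:B2}, strictly if $\alpha>1$.

\smallskip\noindent\emph{Case 2: $m=1$ and $z\leq1/2$.}
Here $\sigma=2$. For $t\geq1$, the value $h(t)$ is nondecreasing in $z$. Indeed, $z\,\partial_z\log h(t)=tf(z^t)-f(z)$, where $f(y)=y/((1+y)\log(1+y))$ is decreasing. Evaluating at $z=1/2$ gives $h(2.425)<0.425$ and $h(4)<0.15$. As $t-h(t)$ is increasing, we get $h(t_1)=t_1-2<0.425$. Also $t_2>4$. So the left side of~\eqref{eq:B2} is negative.

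\smallskip\noindent\emph{Case 3: $m\geq2$.}
Put
\[
\rho=\frac{\log m}{\log(1/p_*)}\in[\tfrac12,1),\qquad R=h(3),\qquad Q=\frac{2R+\rho-1}{3-R},\qquad\sigma'=\max\{\sigma,\tfrac32\}.
\]
Since $h>\rho$ and $R\leq1$, we have $0<Q\leq1$. By~\eqref{eq:T3}, $4(\alpha-1)\geq Q$, so $\alpha>1$. We claim that
\begin{equation}\label{eq:claim}
\sigma'Q>R.
\end{equation}
The expression $\sigma'(2R+\rho-1)-R(3-R)$ is increasing in $R>0$. Moreover,
\[
R=1+\rho\,\frac{\log(1-z+z^2)}{\log m}\geq1-\frac{5\rho}{12},
\]
because $1-z+z^2\geq3/4$ and $(4/3)^{12}<2^5$. So it suffices to show that
\[
\Gamma:=\sigma'\Bigl(1+\frac\rho6\Bigr)-2+\frac{5\rho}{12}+\frac{25\rho^2}{144}>0.
\]
If $\rho\geq2/3$, then $\sigma'\geq3/2$ gives $\Gamma\geq7/324$. If $\rho<2/3$, then $z>\sqrt2-1>2/5$. The function $(1-z)^2(1+z)^3$ decreases on $[1/5,1]$ and is less than $1$ at $2/5$. Hence
\[
\sigma=\min\Bigl\{2,\ 1+(1-\rho)\frac{-\log(1-z)}{\log(1+z)}\Bigr\}\geq1+\frac32(1-\rho).
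\]
This gives $\Gamma\geq\frac12-\frac{2\rho}3-\frac{11\rho^2}{144}\geq7/324$, and~\eqref{eq:claim} follows.

Let $\Delta=R-h(t_2)\geq0$. By convexity, $2h(t_1)-1\leq2h(2)-1\leq R$. So the left side of~\eqref{eq:B2} is at most $2R-\Delta$. If $\sigma<3/2-\Delta/4$, then~\eqref{eq:A} gives
\[
8\sigma(\alpha-1)\geq6+2(R-\Delta)-4\sigma>2R-\Delta.
\]
Otherwise $\sigma\geq\sigma'-\Delta/4$, and~\eqref{eq:claim} gives
\[
8\sigma(\alpha-1)\geq2\sigma Q\geq2\sigma'Q-\Delta/2>2R-\Delta.
\]
In both cases~\eqref{eq:B2} holds strictly.\qed

\subsubsection{Proof of Proposition~\ref{prop:lower}}
Let $r=3$ if $T_3\geq T_2$, and $r=2$ otherwise, so that $T=T_r$. Let $k=\lfloor T\log n-b\rfloor$, with $b$ fixed and $n\to\infty$. Since $T>T_\infty$, we have $a_*\leq n^{-c}$ for large $n$. We also have $p_*^r<|s_r|$. This is clear for $r=3$, and for $r=2$ it follows from $T_2>T_\infty$, as noted in the introduction.

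\smallskip\noindent\emph{The test statistic.}
Let $P_1(y)=2y-1$ and $P_2(y)=6y^2-6y+1$. Put
\[
\xi_i=15P_1(Y_i)P_2(Y_{i+1})\quad\text{if }r=2,\qquad\xi_i=-35P_2(Y_i)P_2(Y_{i+2})\quad\text{if }r=3.
\]
Direct integration over $0<x<y<1$ gives
\[
2\iint P_1(x)P_2(y)=-2\iint P_2(x)P_1(y)=\frac1{15},\qquad6\iint(y-x)P_2(x)P_2(y)=-\frac1{35}.
\]
Thus $\E[\xi_i\mid X]=\eps_w^{r-1}$ if $\{i,\dots,i+r-1\}$ is the cluster of $w$. Since $P_2$ is orthogonal to affine functions, $\E[P_2(Y_i)\mid X]=0$ unless $i$ lies in a cluster of size at least three.

Fix $\delta>0$. By the Dvoretzky--Kiefer--Wolfowitz inequality, there is $K$ such that $\max_i|X_i-i|\leq K\sqrt n$ with probability at least $1-\delta$. Let $\Lambda$ be a large constant, depending on $K,m,p$ only. Below, $u$ ranges over $\U_{\Lambda\sqrt n}$. Write $M_u=M_u^{(r)}$, $i_u=\lceil u^-+K\sqrt n\rceil$ and $j_u=\lfloor u^+-K\sqrt n\rfloor$. Define
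\[
W=\sum_u\frac{M_u}{a_u}\sum_{i_u<i\leq j_u-r}\xi_i,\qquad\mathcal V_l=\sum_u\frac{(M_u^{(l)})^2}{a_u}\quad(l\in\{r,3\}).
\]
By~\eqref{eq:mass} and Lemma~\ref{lem:line},
\begin{equation}\label{eq:signal}
\mathcal V_l\asymp(\Lambda\sqrt n)^{2l-1}s_l^{2k}(\sqrt n/\Lambda)^{\theta_l}=\Lambda^{2l-1-\theta_l}|s_l|^{2(k-T_l\log n)}.
\end{equation}
If $Y$ is replaced by a uniform vector, the $\xi_i$ are bounded, centred and $2$-dependent. Then $W$ has mean zero and variance $O(\mathcal V_r)$. We show that under the shuffle, $W$ is typically at least a constant multiple of $\mathcal V_r$.

\smallskip\noindent\emph{Counting ties.}
Let $N_w$ be the number of indices $i$ with $i_u<i<j_u$ and $X_i\in I_w$, for the $u$ under consideration. Put
\[
Z_u=\sum_w\eps_w^{r-1}\binom{N_w}r,\qquad Z=\sum_u\frac{M_u}{a_u}Z_u.
\]
Let $\mathcal F$ be generated by all the $X_{i_u}$ and $X_{j_u}$. Let $\mathcal D\in\mathcal F$ be the event that each of them is within $K\sqrt n$ of its index, so that $\Pbb(\mathcal D)\geq1-\delta$. On $\mathcal D$, the interval $J_u=[X_{i_u},X_{j_u}]$ is obtained from $I_u$ by removing two end intervals of length at most $2K\sqrt n+1$.

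Given $\mathcal F$, the $n_u=j_u-i_u-1$ points inside $J_u$ form an independent uniform sample, independently for different $u$. On $\mathcal D$ we have $n_u\asymp|J_u|\asymp a_u$, and
\[
\E[Z_u\mid\mathcal F]=\binom{n_u}r|J_u|^{-r}\sum_w\eps_w^{r-1}|I_w\cap J_u|^r.
\]
We compare the last sum with $M_u$. Put $\varrho=p_*^r/|s_r|<1$. Group the cells contained in the removed ends into maximal intervals $I_v$. There are at most $4m$ of these at each depth $l=|v|-|u|$, and $|M_v|\leq\varrho^l|M_u|$ by~\eqref{eq:mass}. Since $a_v/a_u\lesssim K/\Lambda$, the smallest possible depth tends to infinity with $\Lambda$. At most two cells are cut by the endpoints of $J_u$, and each changes the sum by at most $\varrho^{k-|u|}|M_u|=o(|M_u|)$. So for large $\Lambda$ the sum is within $|M_u|/2$ of $M_u$. Therefore
\[
\E[Z\mid\mathcal F]\geq c_1\mathcal V_r\qquad\text{on }\mathcal D
\]
for some $c_1=c_1(m,p)>0$.

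Write $Z_u$ as a sum over $r$-subsets of the sample. Disjoint subsets are independent. Two intersecting subsets give a nonzero product only if their union lies in one cell. Hence, on $\mathcal D$,
\[
\Var(Z_u\mid\mathcal F)\lesssim\sum_{l=r}^{2r-1}n_u^l(a_*/|J_u|)^{l-1}\lesssim a_u,\qquad\Var(Z\mid\mathcal F)\lesssim\mathcal V_r.
\]

\smallskip\noindent\emph{Comparing $W$ and $Z$.}
Some cluster has more than $r_0$ elements with probability at most $na_*^{r_0}$, which tends to zero for a suitable $r_0=r_0(m,p)$. Let $\mathcal E$ be the event that there is no such cluster and that $X_{i+1}-X_i\leq\log^2n$ for all $i$. Then $\Pbb(\mathcal E)\to1$. On $\mathcal E$, the $\xi_i$ have a bounded range of dependence given $X$, so $\Var(W\mid X)\lesssim\mathcal V_r$.

A cluster of size $r$ strictly between $i_u$ and $j_u$ contributes equally to $\E[W\mid X]$ and to $Z$. By the properties of $\xi_i$ above, on $\mathcal D\cap\mathcal E$ we get
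\[
|\E[W\mid X]-Z|\lesssim\sum_u\frac{|M_u|}{a_u}B_u.
\]
Here $B_u$ counts the cells in $I_u$ with more than $r$ points. When $r=3$, it also counts the pairs of distinct cells in $I_u$, at distance at most $2\log^2n$, with at least three points each.

If $r=2$, then $\E B_u\leq M_u^{(3)}$. The right side then has expectation at most $\sqrt{\mathcal V_2\mathcal V_3}$, which tends to zero by~\eqref{eq:signal} because $T_3<T$. If $r=3$, then $\E B_u\lesssim(a_*+a_*^2\log^2n)M_u^{(3)}$, and the expectation again tends to zero.

Applying Chebyshev's inequality given $\mathcal F$ and given $X$, we find that
\[
\Pbb(W\geq c_1\mathcal V_r/2)\geq1-\delta-C/\mathcal V_r-o(1).
\]
For a uniform vector this event has probability at most $C/\mathcal V_r$. By~\eqref{eq:signal}, $\mathcal V_r\gtrsim\Lambda^{2r-1-\theta_r}|s_r|^{-2b}$. Let $n\to\infty$, then $b\to\infty$, and then $\delta\to0$.\qed

\subsection{The uniform profile for a single pass}\label{sec:single}
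As in~\cite{CO,Tri}, we compare the law with an exponential tilt of $\nu_n$. We keep both descents and valleys in the tilt, and control the remaining factor by a local limit theorem. Let $\des(\pi)$ count the $i$ with $\pi_i>\pi_{i+1}$, and let $\vl(\pi)$ count the $i$ with $\pi_{i-1}>\pi_i<\pi_{i+1}$. We use the following known facts.

\begin{enumerate}
\item[(a)] \cite[Corollary 1.4]{Tri} The probability $\nu_{n,m}^{(p)}(\pi)$ is $m^{-n}$ times the coefficient of $x^n$ in
\[
Q_\pi(x)=(1+x)^{m+\vl(\pi)}(1+px)^{n-1-\des(\pi)-\vl(\pi)}(1+qx)^{\des(\pi)-\vl(\pi)}.
\]
\item[(b)] \cite[Section 2.3]{Tri} Under $\nu_n$, for $n\geq4$, the means of $\des$ and $\vl$ are $(n-1)/2$ and $(n-2)/3$. Their variances are $(n+1)/12$ and $2(n+1)/45$.
\item[(c)] (Platonov; see~\cite{Pit}) A sum $S$ of independent Bernoulli variables with mean $\mu$ and variance $s^2$ satisfies $\sup_j|s\,\Pbb(S=j)-\Phi'((j-\mu)/s)|\leq C/s$, with $C$ absolute.
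\item[(d)] \cite[Section 3.2]{Ros} A sum of $n$ centred, $2$-dependent variables bounded by $\beta$, with variance $v_0\asymp n\beta^2$, is within Wasserstein distance $O(\beta)$ of $N(0,v_0)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Constants now depend only on $A$, and $n$ is large. Put $\delta=2p-1$. The assumption $v\leq A$ implies that $|\delta|n/m$ and $(n/m)^2$ are $O(n^{-1/2})$.

For $\tau>0$, let $S_\pi$ have generating function $Q_\pi(\tau x)/Q_\pi(\tau)$. It is a sum of independent Bernoulli variables; call its mean $\mu_\pi$ and its variance $s_\pi^2$. Choose $\tau$ so that the $\nu_n$-average of $\mu_\pi$ is $n$. Then $\tau\asymp n/m$, and (b) gives
\[
n=\frac{m\tau}{1+\tau}+\frac{(n-1)\tau}2+O(n\tau^2),\qquad\text{so}\qquad\frac{\tau}{1+\tau/2}=\frac nm\bigl(1+O(n^{-1/2})\bigr).
\]
Consequently,
\begin{align*}
\theta&:=\log\frac{1+q\tau}{1+p\tau}=-\frac{\delta n}m\bigl(1+O(n^{-1/2})\bigr),\\
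\eta&:=\log\frac{1+\tau}{(1+p\tau)(1+q\tau)}=-\frac{pq\,n^2}{m^2}\bigl(1+O(n^{-1/2})\bigr).
\end{align*}
Let $\pi\sim\nu_n$, and let $W$ be $\theta\des+\eta\vl$ minus its mean. Reversing $\pi$ preserves $\vl$ and sends $\des$ to $n-1-\des$, so these statistics are uncorrelated. Since $pq=(1-\delta^2)/4$, fact (b) shows that $v_0=\Var W$ satisfies $\sqrt{v_0}=\sqrt v+O(n^{-1/2})$.

Both $\mu_\pi$ and $s_\pi^2$ are affine in $(\des,\vl)$, with coefficients $O(|\delta|\tau)$ and $O(\tau^2)$. So $\norm{\mu_\pi-n}_{L^2(\nu_n)}=O(1)$ and $s_\pi^2=\bar s^2+O(\sqrt n)$, where $\bar s^2\asymp n$ is the average of $s_\pi^2$. By (c), the function $H(\pi)=\bar s\,\Pbb(S_\pi=n)/\Phi'(0)$ satisfies $\norm{H-1}_{L^2(\nu_n)}=O(n^{-1/2})$. By (a), the likelihood ratio is
\[
L=e^WH/\E[e^WH].
\]

Realize $\pi$ as the relative order of independent uniform variables. Then $W=\sum_{i=1}^nW_i$, where the $W_i$ are centred, $2$-dependent and bounded by $\beta=|\theta|+|\eta|=O(n^{-1/2})$. Moreover $v_0\asymp n\beta^2$. Put $M(t)=\E e^{tW}$ and $U_i=\sum_{|j-i|\leq2}W_j$. The variable $W_i$ is independent of $W-U_i$, and $W_iU_i$ is independent of $\sum_{|j-i|>4}W_j$. So, for $0\leq t\leq2$,
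\[
\E[W_ie^{tW}]=\E\bigl[W_i(e^{tU_i}-1)e^{t(W-U_i)}\bigr]=\bigl(t\,\E[W_iU_i]+O(\beta^3)\bigr)M(t).
\]
Summing over $i$ and integrating gives $\log M(t)=t^2v_0/2+O(n^{-1/2})$. By Cauchy--Schwarz, $\E|L-e^{W-v_0/2}|=O(n^{-1/2})$. Therefore
\[
\TV\bigl(\nu_{n,m}^{(p)},\nu_n\bigr)=\E(1-L)_+=\E\bigl(1-e^{W-v_0/2}\bigr)_++O(n^{-1/2}).
\]
The function $x\mapsto(1-e^x)_+$ is $1$-Lipschitz. By (d), we may replace $W$ by an $N(0,v_0)$ variable at a cost of $O(n^{-1/2})$. The resulting expectation is $1-2\Phi(-\sqrt{v_0}/2)$, and the theorem follows because $\Phi$ is Lipschitz.
\end{proof}

\end{document}
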